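\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\wt{\operatorname{wt}}

\begin{document}

\title{Elliptic deformations of affine Lie algebras and $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct associative algebras with $n$ generating currents and explicit quadratic relations, and prove that ordered monomials form a basis in them. They give flat elliptic deformations of the enveloping algebra of $\widehat{gl}_n$ at any level, and of the deformed Virasoro algebra extended by a free boson. For $n=1$ they give a non-commutative deformation of a commutative elliptic algebra of Feigin and Odesskii. The elliptic nome is a formal parameter.
\end{abstract}

\tableofcontents

\section{Introduction}

An associative algebra with ordered generators and quadratic relations is called flat if the ordered monomials form a basis of it.\footnote{See Section 2 for the treatment of infinite sums.} This is a strongly overdetermined condition on the relations. We construct a flat family of algebras $W_n$ with $n$ generating currents, depending on three parameters and on an elliptic nome $q$. It is related to the affine Lie algebra $\widehat{gl}_n$ in the way the Sklyanin algebra is related to $gl_2$.

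\subsection{A commutative example}

Let $G(z)=\sum_{a\in\Z}x_az^a$. For generic $t$, the commutative algebra with relations $G(z/t)G(zt)=0$ has a basis of monomials whose indices differ by at least two \cite{fjmm}. Feigin and Odesskii \cite[Conjecture 5.1 and Remark 5.3]{fo} proposed to deform these relations to
\begin{equation}\label{fo}
\sum_{k\in\Z}(-1)^kq^{\frac{k(3k+1)}{2}}G(zt^{-6k-1})G(zt^{6k+1})=0.
\end{equation}
Here the coefficient of $x_ax_b$ is a theta function of $t^{a-b}$. In \cite[Section 6]{fo} they raised the following questions.

{\bf 1.} Do enveloping algebras of affine Lie algebras and of the Virasoro algebra have elliptic deformations of this kind?

{\bf 2.} Do algebras such as (\ref{fo}) have non-commutative deformations?

{\bf 3.} Is there a relation with the elliptic algebras of \cite{od}?

We answer the first question for $\widehat{gl}_n$ and for the deformed Virasoro algebra with a boson, the second for the algebra (\ref{fo}), and the third at the level of Poisson brackets.

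\subsection{Functional equations}

For $n=1$ the relations are as follows. Let $t_1t_2=m_1m_2$ and
$$F(z,w)=\exp\Big(\sum_{r>0}\frac{(1-m_1^r)(1-m_2^r)}{r(1-t_1^r)(1-t_2^r)}\frac{w^r}{z^r}\Big)G(z)G(w).$$
We require that $F$ is symmetric, that its only poles are simple poles at $w/z=(t_1^at_2^b)^{\pm1}$ with $a,b\geq1$, and that
\begin{equation}\label{one}
\Big(1-\frac{w}{t_1^at_2^bz}\Big)F(z,w)\Big|_{w=t_1^at_2^bz}=q^{ab}c_{a,b}F(t_2^bz,t_1^az),
\end{equation}
where $c_{a,b}$ is the product (\ref{cab}). At $q=0$ this is the exchange relation of a vertex operator. The sum (\ref{fo}) appears at special values of the parameters, where the poles collide.

\subsection{Connections with earlier work}

Our solutions of these equations are built from known objects. They are correlation functions of Nekrasov's $qq$-characters \cite{nek} of the cyclic quiver, which Kimura and Pestun \cite{kp} realized as currents in a Fock space. Our main theorem gives quadratic defining relations and a monomial basis for the algebra generated by these currents. Quadratic relations of this form are known for finite quivers of type $A$ \cite{skao,ff,oda}. We do not know of an earlier presentation for affine quivers.

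Equation (\ref{one}) is an operator form of the Zamolodchikov-type recursion for instanton sums \cite{pog,fl,sb}. We need it for cyclic quivers and with arbitrary insertions, and we prove it directly. The lattice paths in the proof correspond to the product formula for $qq$-characters of Grekov and Nekrasov, see \cite{gr}. Our limit to $\widehat{gl}_n$ is modelled on the limit from deformed $W$-algebras to Lepowsky--Wilson $Z$-algebras \cite{hj,oda}.

The elliptic algebras of \cite{foda,ni} are of another type. There the theta functions depend on the spectral variable $w/z$, and here they depend on the indices of the generators.

\subsection{Plan of the paper and main results}

Section 2 fixes the parameters and the completion. In Section 3 we state the functional equations for every $n$ and solve them by sums over partitions (Theorem 3.1).

In Section 4 we define $W_n$ and prove the main result: $W_n$ is flat for every $n$ (Theorem 4.1).

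In Section 5 we specialize the parameters. The classical limit is an elliptic Poisson bracket (Proposition 5.1). The algebra $W_n$ is a flat deformation of the enveloping algebra of $\widehat{gl}_n$ at any level (Theorem 5.1). The algebra $W_2$ deforms the algebra of \cite{skao} extended by a boson (Proposition 5.2). The family $W_1$ contains the algebra (\ref{fo}) (Theorem 5.2).

Section 6 lists what remains open.

\section{Notations and conventions}

{\bf Parameters.} Fix $n\geq1$. Congruences are modulo $n$. Elements of $\Z/n$ are called colors and are represented by $0,\dots,n-1$. Let
$$R=\C[t_1^{\pm1},t_2^{\pm1},m_1^{\pm1}]\big[(t_1^a-t_2^b)^{-1};~a,b\geq0,~a+b>0\big],$$
and let $K$ be the field of fractions of $R$. Put $p=t_1t_2$, $m_2=p/m_1$, $M=(1-t_1)(1-t_2)$, and
$$\zeta(u)=\frac{(1-m_1u)(1-m_2u)}{(1-u)(1-pu)}=\zeta\Big(\frac1{pu}\Big),$$
$$\kappa_c(t_1,t_2)=\sum_{a,b\geq0,~a-b\equiv c}t_1^at_2^b=\frac1{1-p}\Big(\frac{t_1^c}{1-t_1^n}+\frac{t_2^{n-c}}{1-t_2^n}\Big),$$
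$$f_c(u)=\exp\sum_{r>0}\frac{(1-m_1^r)(1-m_2^r)}{r}\kappa_c(t_1^r,t_2^r)u^r.$$
We have $\kappa_c\in R$, since $(1-t_1^n)(1-t_2^n)\kappa_c$ is a polynomial. We write $\delta(u)=\sum_{r\in\Z}u^r$.

{\bf Algebra $A$.} The generators are $x_{i,a}$ with $i\in\Z/n$, $a\in\Z$, and $G_i(z)=\sum_ax_{i,a}z^a$. A word $x_{i_1,a_1}\dots x_{i_l,a_l}$ has length $l$ and degree $a_1+\dots+a_l$. Its tails are the numbers $a_s+\dots+a_l$. The cut-off $C_N$ is the span of the words having a tail less than $-N$.

Let $S$ be a commutative $R$-algebra. Let $A_{d,l}$ be the completion of the free $S[[q]]$-module on the words of degree $d$ and length $l$, with respect to the submodules $C_N+(q^N)$. Concatenation is continuous, so $A=\oplus A_{d,l}$ is an algebra. Ideals are assumed closed in each component.

A word is ordered if $a_1\geq\dots\geq a_l$, and $i_s\leq i_{s+1}$ whenever $a_s=a_{s+1}$. For given $d,l$, only finitely many ordered words lie outside $C_N$, so every infinite combination of them converges. A quotient of $A$ is {\em flat} if each homogeneous element of it is such a combination in exactly one way.

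{\bf Weights.} Put $\wt(i)=i(n-i)$ for $0\leq i<n$. The weight of a word is the sum of the weights of its colors. We have
\begin{equation}\label{wt}
\wt(c+1)+\wt(c-1)-2\wt(c)=\begin{cases}-2,&c\not\equiv0,\\2n-2,&c\equiv0.\end{cases}
\end{equation}

{\bf Divisors.} A divisor is a finite formal sum $D=\sum n_vv$, $n_v\in\Z$, of Laurent monomials in $t_1,t_2$ and variables $z,w,\dots$. The argument of $G_i$ has color $i$, the parameters $t_1,t_2$ have colors $1,-1$, and colors add under multiplication. Put
$$\bar D=\sum n_vv^{-1},\qquad\zeta[D]=\prod_{v\text{ of color }0}\zeta(v)^{n_v},\qquad\pi_{c,r}(D)=\sum_{v\text{ of color }c}n_vv^r.$$
A test function $P(D)$ of degree $d$ is an $R$-linear combination of expressions $\varphi\cdot\pi_{c_1,r_1}\dots\pi_{c_s,r_s}$. Here $r_1+\dots+r_s=d$, and $\varphi$ is any complex function of the integers $\pi_{c,0}(D)$.

{\bf Partitions.} A partition $\lambda$ is a set of boxes $(\alpha,\beta)$ with $\alpha,\beta\geq0$. Let $|\lambda|_i$ be the number of its boxes with $i+\alpha-\beta\equiv0$. Only finitely many partitions have a given value of $|\lambda|_i$. Put
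$$E_\lambda=1-M\sum_{(\alpha,\beta)\in\lambda}t_1^\alpha t_2^\beta,\qquad N_{\lambda\mu}=\frac{1-\bar E_\lambda E_\mu}{M}=p^{-1}\bar N_{\mu\lambda}.$$
By the arm--leg formula \cite[Theorem 2.11]{ny}, $N_{\lambda\mu}$ is a divisor with nonnegative coefficients, and
$$N_{\lambda\lambda}=B_\lambda+p^{-1}\bar B_\lambda,\qquad B_\lambda=\sum_{s\in\lambda}t_1^{a(s)}t_2^{-l(s)-1}.$$
The arm $a(s)$ and the leg $l(s)$ are measured in the $\alpha$ and $\beta$ directions. Put $Z_\lambda=\zeta[B_\lambda]$. Then $Z_\lambda\in R$.

\section{Functional realization}

For $a,b\geq1$, let $\nu_i(a,b)=|\lambda|_i$ for the rectangle $\lambda=\{\alpha<a,~\beta<b\}$. Let
\begin{equation}\label{cab}
c_{a,b}=\frac{(1-m_1)(1-m_2)}{1-p}\prod_{\substack{0\leq\alpha<a,~-b\leq\beta<b\\ \alpha\equiv\beta,~(\alpha,\beta)\ne(0,0)}}\zeta(t_1^\alpha t_2^\beta).
\end{equation}
Summing (\ref{wt}) over the rectangle gives
\begin{equation}\label{nu}
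\wt(i+a)+\wt(i-b)-\wt(i)-\wt(i+a-b)=2n\nu_i(a,b)-2ab.
\end{equation}

{\bf Definition 3.1.} Let $U_d$ be the space of collections $F=(F_{ij}(z,w))_{i,j\in\Z/n}$ of power series in $q$, whose coefficients are rational functions over $K$, homogeneous of degree $d$, such that:

{\bf 1.} $F_{ij}(z,w)=F_{ji}(w,z)$.

{\bf 2.} For $zw\ne0$, the poles of $F_{ij}$ are simple and lie at $w/z=(t_1^at_2^b)^{\pm1}$, where $a,b\geq1$ and $j-i\equiv\pm(a-b)$.

{\bf 3.} For $a,b\geq1$ and $j\equiv i+a-b$,
\begin{equation}\label{res}
\Big(1-\frac{w}{t_1^at_2^bz}\Big)F_{ij}(z,w)\Big|_{w=t_1^at_2^bz}=q^{\nu_i(a,b)}c_{a,b}F_{i-b,i+a}(t_2^bz,t_1^az).
\end{equation}

Each $F\in U_d$ defines a functional on words of length two by
$$\ell_F\big(G_i(z)G_j(w)\big)=F_{ij}(z,w)/f_{i-j}(w/z),$$
where the right side is expanded in powers of $w/z$.

{\bf Lemma 3.1.} If $\ell_F$ vanishes on ordered words, then $F=0$.

{\bf Proof.} Suppose $F\ne0$. Divide it by the largest possible power of $q$ and set $q=0$. Choose $F_{ij}\ne0$ with $\wt(i)+\wt(j)$ minimal. By (\ref{nu}) and (\ref{res}), $F_{ij}$ and $F_{ji}$ are Laurent polynomials. Among their monomials choose $z^aw^b$ with $a-b$ maximal. By symmetry $a\geq b$. We may assume that it occurs in $F_{ij}$, and that $i\leq j$ if $a=b$. Its coefficient is then the value of $\ell_F$ on the ordered word $x_{i,a}x_{j,b}$, a contradiction. $\Box$

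We now construct solutions. Put
$$\langle D,D'\rangle=\exp\Big(-\sum_{r>0}\frac{(1-m_1^r)(1-m_2^r)}{r}\sum_{c,c'}\kappa_{c-c'}(t_1^r,t_2^r)\pi_{c,-r}(D)\pi_{c',r}(D')\Big).$$
A test function $P$ defines an $R[[q]]$-valued functional on words of length $l$:
\begin{equation}\label{lp}
\ell_P\big(G_{i_1}(z_1)\dots G_{i_l}(z_l)\big)=\sum_{\lambda^1,\dots,\lambda^l}\prod_sq^{|\lambda^s|_{i_s}}Z_{\lambda^s}\prod_{s<s'}\langle D_s,D_{s'}\rangle\,P\Big(\sum_sD_s\Big),
\end{equation}
where $D_s=z_sE_{\lambda^s}$. The factors $\langle D_s,D_{s'}\rangle$ are power series in $z_{s'}/z_s$, so $\ell_P$ vanishes on $C_N$ for large $N$. For $l=2$, the right side of (\ref{lp}) is $F^P_{ij}(z,w)/f_{i-j}(w/z)$, where
\begin{equation}\label{fp}
F^P_{ij}(z,w)=\sum_{\lambda,\mu}q^{|\lambda|_i+|\mu|_j}Z_\lambda Z_\mu\,\zeta[N_{\lambda\mu}w/z]\,P(zE_\lambda+wE_\mu).
\end{equation}

{\bf Theorem 3.1.} If $P$ has degree $d$, then $F^P\in U_d$.

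Individual terms of (\ref{fp}) have many other poles, some of high order. We control their cancellation with lattice paths.

Give $t_1,t_2$ the heights $1,-1$, and give $z,w$ integer heights such that the height of $w/z$ is congruent to $j-i$. Write $(D)_k$ for the part of $D$ of height $k$, and $(D)_+$ for its part of positive height.

Place $\lambda$ with its corner at $z$. Its boundary is a path $(v_k)_{k\in\Z}$, where $v_k$ is a monomial of height $k$ and $v_{k+1}/v_k\in\{t_1,t_2^{-1}\}$. The path comes in along the ray $zt_2^s$, $s\geq0$, and goes out along the ray $zt_1^s$, $s\geq0$. Every such path bounds a unique partition. The divisor $zE_\lambda$ is the sum of the vertices where the step changes from $t_2^{-1}$ to $t_1$, minus the vertices where it changes back. Thus
\begin{equation}\label{corner}
(1-p)(zE_\lambda)_k=(1+p)v_k-t_1v_{k-1}-t_2v_{k+1}.
\end{equation}

Let $(v'_k)$ be the path of $\mu$ with corner $w$, and let $u_k=v'_k/v_k$. Define
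$$\xi(u)=m_1^{-1/2}\frac{1-m_1u}{1-u},\qquad\Xi_{\lambda\mu}=\prod_{k:\,u_{k+1}=pu_k}\xi(u_k)\prod_{k:\,u_{k+1}=u_k/p}\xi(u_k^{-1}).$$
Note that $\xi(u)\xi(1/(pu))=\zeta(u)$. Define also
$$H(D)=\zeta\big[-(\bar DD/M)_+\big].$$
Here $1/M$ is expanded in powers of $t_1^{-1}$ and $t_2$, so that the part of positive height is finite.

{\bf Lemma 3.2.} We have
$$Z_\lambda Z_\mu\,\zeta[N_{\lambda\mu}w/z]=\frac{\Xi_{\lambda\mu}\,H(zE_\lambda+wE_\mu)}{\Xi_{\emptyset\emptyset}\,H(z+w)}.$$

{\bf Proof.} The ratio of the two values of $H$ is
$$\zeta\big[(N_{\lambda\lambda}+N_{\mu\mu}+N_{\lambda\mu}w/z+N_{\mu\lambda}z/w)_+\big].$$
The first two summands give $Z_\lambda Z_\mu$. Since $\zeta(u)=\zeta(1/(pu))$, the last two give all factors of $\zeta[N_{\lambda\mu}w/z]$ of nonzero height.

Let $V_{\lambda\mu}$ be the sum of the $u_k$ with $u_{k+1}=pu_k$. We claim that
$$(N_{\lambda\mu}w/z)_0=V_{\lambda\mu}-V_{\emptyset\emptyset}.$$
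Adding a box to $\mu$ replaces one ratio $u=u_k$ by $pu$. It changes the left side by $eu$, where $e\in\{1,-1,0\}$ is the coefficient of $v_k$ in $zE_\lambda$. Before the addition, the triple $(u_{k-1},u_k,u_{k+1})$ is $(u,u,u)$ if $e=1$, it is $(pu,u,pu)$ if $e=-1$, and it is $(pu,u,u)$ or $(u,u,pu)$ if $e=0$. In each case $V_{\lambda\mu}$ changes by $eu$. In the same way, adding a box to $\lambda$ replaces $u$ by $u/p$ and changes both sides by $e'u/p$, where $e'$ is the coefficient of $v'_k$ in $wE_\mu$. The claim follows.

For each $u$, the number of steps $u\to pu$ minus the number of steps $pu\to u$ depends only on the ends of the sequence $(u_k)$. Hence $\Xi_{\lambda\mu}/\Xi_{\emptyset\emptyset}=\zeta[V_{\lambda\mu}-V_{\emptyset\emptyset}]$. $\Box$

It suffices to prove Theorem 3.1 for multiplicatively independent complex numbers $t_1,t_2,m_1$ with $|p|\ne1$. Fix such numbers and fix $z\ne0$.

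{\bf Lemma 3.3.} Let $\varphi$ be a function of independent variables $v_k,v'_k$, $|k|\leq L$. Assume that it is holomorphic near all points with $v_k,v'_k\in zt_1^kp^{\Z}$, and symmetric in each pair $v_k,v'_k$ separately. Sum $\Xi\varphi$ over all pairs of paths with $2L$ steps starting at $(v_{-L},v'_{-L})$. Then the sum is holomorphic in $v_{-L},v'_{-L}$ near $(zt_1^{-L}p^{\Z})^2$.

{\bf Proof.} Write $(v,v')=(v_{L-1},v'_{L-1})$, and display only the last pair of arguments of $\varphi$. The sum over the last step is
$$\varphi(t_1v,t_1v')+\varphi(v/t_2,v'/t_2)+\xi(v'/v)\varphi(v/t_2,t_1v')+\xi(v/v')\varphi(t_1v,v'/t_2).$$
It is symmetric in every remaining pair. Its only possible singularity is a simple pole at $v=v'$, which the symmetry excludes. Repeat with the preceding step. $\Box$

We now prove Theorem 3.1. Symmetry follows from $N_{\mu\lambda}=p^{-1}\bar N_{\lambda\mu}$. Since $N_{\lambda\mu}$ has nonnegative coefficients, poles can occur only at $w/z=t_1^at_2^b$ with $a,b\in\Z$ and $a-b\equiv j-i$. Fix such $a,b$. Put $w=zt_1^at_2^be^\varepsilon$, and give $z,w$ the heights $0$ and $a-b$.

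Consider two families of pairs of paths: those with corners $(z,w)$, and those with corners $(z',w')=(t_2^bz,t_2^{-b}w)$. For $k\ll0$ both families have $(v_k,v'_k)=zt_2^{-k}(1,p^ae^\varepsilon)$. For $k\gg0$ they have
$$(v_k,v'_k)=zt_1^k(1,p^be^\varepsilon)\qquad\text{and}\qquad(v_k,v'_k)=zt_1^k(p^b,e^\varepsilon)$$
respectively. Together they exhaust the pairs with this beginning whose end at $\varepsilon=0$ is the unordered pair $zt_1^k\{1,p^b\}$.

The divisor $D$ of a pair is $zE_\lambda+wE_\mu$ or $z'E_\lambda+w'E_\mu$. We extend it to independent values of the vertices. For a vertex $v$ of height $k$ close to $zt_1^kp^s$, let $\tilde v$ be the divisor $v(1-p^{-s})/(1-p)$. Along an actual path, $v_kp^{-s}$ is a constant multiple of $t_1^k$, and the right side of (\ref{corner}) vanishes on such sequences. Therefore
$$(D)_k=(1+p)(\tilde v_k+\tilde v'_k)-t_1(\tilde v_{k-1}+\tilde v'_{k-1})-t_2(\tilde v_{k+1}+\tilde v'_{k+1}).$$
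We use this formula for independent vertices with $|k|\leq L$, continued by straight rays. Then $H(D)P(D)$ satisfies the assumptions of Lemma 3.3, because $\zeta$ is finite and nonzero on $t_1^kp^{\Z}$ for $k>0$.

At $\varepsilon=0$, count with signs the monomials of color $0$ in $(z+w-D)/M$. The result is $|\lambda|_i+|\mu|_j$ in the first family and $\nu+|\lambda|_{i-b}+|\mu|_{i+a}$ in the second. Here $\nu$ is the same count for $z(1-t_1^a)(1-t_2^b)/M$. So a locally constant function, symmetric in each pair of vertices, selects the members of the two families with a given count. There are finitely many of them, and we take $L$ large enough to contain them all.

Let $\Xi_0,\Xi'_0$ be the values of $\Xi_{\emptyset\emptyset}$ for the two families, and put
$$\Sigma=\Xi_0H(z+w)F^P_{ij}(z,w),\qquad\Sigma'=q^\nu\,\Xi'_0H(z'+w')F^P_{i-b,i+a}(z',w').$$
If $b=0$, the families coincide, and Lemmas 3.2 and 3.3 show that $\Sigma$ is regular at $\varepsilon=0$. If $b\ne0$, they show that $\Sigma+\Sigma'$ is regular. In this case we may also insert the symmetric factor $(v_L-zt_1^Lp^b)(v'_L-zt_1^Lp^b)$. It vanishes on the second family and has a simple zero on the first. Hence $\varepsilon\Sigma$ is regular.

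For empty partitions the sequence $u_k$ runs monotonically from $p^ae^\varepsilon$ to $p^be^\varepsilon$, so
$$\Xi_0=\prod_{a\leq s<b}\xi(p^se^\varepsilon)\prod_{b<s\leq a}\xi(p^{-s}e^{-\varepsilon}).$$
This has a simple pole if $b\ne0$ and $ab\leq0$, and is otherwise finite and nonzero. Thus $F^P_{ij}$ is regular if $ab\leq0$, and has at most a simple pole if $ab>0$. This is condition 2.

Now let $a,b\geq1$, so that $\nu=\nu_i(a,b)$. The formula for $\Xi'_0$ is obtained by replacing $b$ with $-b$. As $\varepsilon\to0$,
$$-\frac{\Xi'_0}{\Xi_0}\sim\frac1{1-e^\varepsilon}\cdot\frac{(1-m_1)(1-m_2)}{1-p}\prod_{0<s<\min(a,b)}\zeta(p^s).$$
At $\varepsilon=0$ we have $H(z'+w')/H(z+w)=\zeta[(Q)_+]$, where
$$Q=\frac{(t_1^a-t_1^{-a})(t_2^b-t_2^{-b})}{M}=\sum_{-a\leq\alpha<a,~-b\leq\beta<b}t_1^\alpha t_2^\beta.$$
The involution $(\alpha,\beta)\mapsto(-\alpha-1,-\beta-1)$ preserves $\zeta$, reverses the height, and exchanges $\alpha\geq0$ with $\alpha<0$. So $\zeta[(Q)_+]$ is the product of the factors in (\ref{cab}) with $\alpha\ne\beta$. The remaining factors come from $-\Xi'_0/\Xi_0$. The regularity of $\Sigma+\Sigma'$ is therefore exactly (\ref{res}). $\Box$

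\section{Flat algebras with quadratic relations}

The letters $\omega,\omega'$ denote ordered words of a fixed degree and length.

{\bf Lemma 4.1.} There are $q$-adically convergent $R[[q]]$-linear combinations $\ell_\omega$ of the functionals (\ref{lp}) such that $\ell_\omega(\omega')=\delta_{\omega\omega'}$. Modulo $q$, the functional $\ell_\omega$ is supported on words that have either larger weight than $\omega$ or the same multiset of colors.

{\bf Proof.} Let $\omega=x_{i_1,a_1}\dots x_{i_l,a_l}$. Choose a test function $P_\omega$ with two properties. It vanishes unless each $\pi_{c,0}$ equals the multiplicity of the color $c$ in $\omega$. On $z_1+\dots+z_l$ with colors $i_1,\dots,i_l$, it equals the sum of the distinct monomials obtained from $z_1^{a_1}\dots z_l^{a_l}$ by permuting variables of equal color. This is possible because the positive and negative power sums generate the symmetric Laurent polynomials.

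Modulo $q$, only partitions without boxes of color $0$ contribute to (\ref{lp}). By (\ref{wt}), each of their boxes lowers $\sum_c\wt(c)\pi_{c,0}$ by two. So $\ell_{P_\omega}$ has the support described in the lemma. On words with the colors of $\omega$ only empty partitions contribute, and the generating function is
$$P_\omega(z_1+\dots+z_l)\prod_{s<s'}f_{j_s-j_{s'}}(z_{s'}/z_s)^{-1},$$
where $j_1,\dots,j_l$ are the colors of the word. Its coefficient at $\omega$ is $1$. Its coefficient at another ordered word vanishes unless the index sequence of that word is strictly below $(a_1,\dots,a_l)$ in the dominance order.

Thus the matrix $\ell_{P_\omega}(\omega')$ has finitely many nonzero entries in each row, and modulo $q$ it is unitriangular. Elimination of the off-diagonal entries terminates, since weights are bounded and lower sets in the dominance order are finite. So the matrix is invertible modulo $q$, and then invertible by successive approximation in $q$. $\Box$

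In length two, Theorem 3.1 gives $\ell_\omega=\ell_{F_\omega}$ with $F_\omega\in U_d$. By Lemma 3.1, $F_\omega$ is determined by Definition 3.1 and the condition $\ell_{F_\omega}(\omega')=\delta_{\omega\omega'}$. It can be computed by partial fractions, since (\ref{res}) expresses each polar part through terms of lower order in $q$ or of lower weight.

{\bf Definition 4.1.} The algebra $W_n$ is the quotient of $A$ by the relations
\begin{equation}\label{rel}
x_{i,a}x_{j,b}=\sum_\omega\ell_\omega(x_{i,a}x_{j,b})\,\omega,
\end{equation}
one for each word $x_{i,a}x_{j,b}$ that is not ordered.

The coefficients lie in $R[[q]]$, so $W_n$ is defined over any $R$-algebra $S$.

{\bf Theorem 4.1.} The algebra $W_n$ is flat for every $n\geq1$ and every $S$. In particular, it is flat for all nonzero complex $t_1,t_2,m_1$ such that $t_1^a\ne t_2^b$ whenever $a,b\geq0$ and $a+b>0$.

{\bf Proof.} We first show that each $\ell_P$ vanishes on the ideal of relations. It suffices to do this over $R$. In length two, Theorem 3.1 and Lemma 3.1 give $\ell_P=\sum_\omega\ell_P(\omega)\ell_\omega$. So $\ell_P$ vanishes on (\ref{rel}).

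In greater length, choose two adjacent variables $z_s,z_{s+1}$ in (\ref{lp}) and fix the other partitions. The factors linking these two variables to the others depend on $D_s,D_{s+1}$ only through their sum, and so does $P$. Extract the coefficient of a monomial in the other variables. Only finitely many terms of the linking factors contribute, since the total degrees to the left and to the right of the pair are fixed. The result is (\ref{lp}) in length two with a new test function, so it vanishes on (\ref{rel}).

Hence the continuous functionals $\ell_\omega$ are defined on $W_n$. They recover the coefficients of any combination of ordered words. This proves uniqueness.

For existence, apply (\ref{rel}) to two adjacent letters that are not ordered. Each new pair $x_{i',a'}x_{j',b'}$ has $b'\leq b$, with equality only if $a=b=a'=b'$. So no tail increases, and $C_N$ is preserved. Only finitely many new words lie outside $C_N$. By Lemma 4.1, modulo $q$ each new word has a lexicographically smaller triple
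$$(\text{weight},~\text{sum of tails},~\text{number of inversions of colors}).$$
So the process terminates modulo $C_N+(q)$, and by iteration modulo $C_N+(q^N)$.

Thus any $X\in A_{d,l}$ is a combination of ordered words modulo the ideal and $C_N+(q^N)$. By continuity of $\ell_\omega$, the coefficient of $\omega$ tends to $\ell_\omega(X)$ as $N\to\infty$. The ideal is closed, so $X=\sum_\omega\ell_\omega(X)\omega$ in $W_n$. $\Box$

Over $K$ the relations can be written in terms of currents. Put $\mathbf F_{ij}=\sum_\omega(F_\omega)_{ij}\,\omega$, summed over all ordered words of length two. Subtracting its expansions in $w/z$ and in $z/w$, we obtain
\begin{equation}\label{cur}
f_{i-j}(w/z)G_i(z)G_j(w)-f_{j-i}(z/w)G_j(w)G_i(z)=\Delta_{ij}(z,w)-\Delta_{ji}(w,z),
\end{equation}
$$\Delta_{ij}(z,w)=\sum_{\substack{a,b\geq1\\ a-b\equiv j-i}}q^{\nu_i(a,b)}c_{a,b}\,\delta\Big(\frac{w}{t_1^at_2^bz}\Big)\mathbf F_{i-b,i+a}(t_2^bz,t_1^az).$$
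Conversely, (\ref{cur}) expresses each $x_{i,a}x_{j,b}$ through ordered words, by induction on $b-a$. So (\ref{cur}) is equivalent to (\ref{rel}).

{\bf Remark 4.1.} Take bosonic vertex operators $Y_c$ such that $Y_i(z)Y_j(w)$ has contraction $f_{i-j}(w/z)^{-1}$. Let $Y[D]$ be the normally ordered product of the $Y_{\text{color}(v)}(v)^{n_v}$. Up to conventions, the currents $\sum_\lambda q^{|\lambda|_i}Z_\lambda Y[zE_\lambda]$ are those of \cite{kp}. By Wick's formula, the matrix elements of their products have the form (\ref{lp}). Hence they satisfy (\ref{rel}).

\section{Specializations}

In this Section $\epsilon=e^{2\pi\sqrt{-1}/n}$.

\subsection{The classical limit}

Let $m_1=e^h$. At $h=0$ we have $f_c=1$ and $c_{a,b}=0$. So $W_n$ is commutative there, and $\mathbf F_{ij}(z,w)=G_i(z)G_j(w)$. Moreover $c_{a,b}=-h+O(h^2)$. Writing $[X,Y]=h\{X,Y\}+O(h^2)$, we get from (\ref{cur})
\begin{multline}\label{poi}
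\{G_i(z),G_j(w)\}=\sum_{r\ne0}(1-p^r)\kappa_{i-j}(t_1^r,t_2^r)\frac{w^r}{z^r}G_i(z)G_j(w)\\
-\Delta^0_{ij}(z,w)+\Delta^0_{ji}(w,z),
\end{multline}
$$\Delta^0_{ij}(z,w)=\sum_{\substack{a,b\geq1\\ a-b\equiv j-i}}q^{\nu_i(a,b)}\delta\Big(\frac{w}{t_1^at_2^bz}\Big)G_{i-b}(t_2^bz)G_{i+a}(t_1^az).$$
Since the structure constants lie in $R[[q]]$, this formula holds for all $t_1,t_2$ allowed in Theorem 4.1.

Put $\bar q=q^{1/n}$ and $g(u)=\sum_{k\in\Z}(-u)^k\bar q^{k(k-1)/2}$. Recall Kronecker's expansion
\begin{multline*}
\Phi(u,v)=\frac{g(uv)}{g(u)g(v)}\prod_{k>0}(1-\bar q^k)^3\\
=\frac{1+u}{2(1-u)}+\frac{1+v}{2(1-v)}+\sum_{a,b\geq1}\bar q^{ab}(u^av^b-u^{-a}v^{-b}).
\end{multline*}
If $u=1$ or $v=1$, we omit the singular fraction. For $\alpha=(a,s)\in\Z\oplus\Z/n$ put
$$y_\alpha=\sum_i\epsilon^{is}\bar q^{\wt(i)/2}x_{i,a},\qquad\chi_1(\alpha)=t_1^a\epsilon^{-s},\qquad\chi_2(\alpha)=t_2^a\epsilon^{s}.$$

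{\bf Proposition 5.1.} We have
$$\{y_\alpha,y_\beta\}=-\frac1n\sum_{\gamma+\gamma'=\alpha+\beta}\Phi\big(\chi_1(\gamma-\beta),\chi_2(\gamma'-\beta)\big)\,y_\gamma y_{\gamma'}.$$

{\bf Proof.} By (\ref{nu}), the rescaling replaces $q^{\nu_i(a,b)}$ by $\bar q^{ab}$. Let $u,v$ be the two arguments of $\Phi$. The term $\Delta^0_{ij}$ becomes $\frac1n\sum\bar q^{ab}u^av^by_\gamma y_{\gamma'}$. After interchanging $\gamma$ and $\gamma'$, the term $\Delta^0_{ji}$ becomes the same sum with $u^{-1},v^{-1}$. The first term of (\ref{poi}) becomes
$$\frac1{2n}\sum_{\eta\ne0}\Big(\frac{1+\chi_1(\eta)}{1-\chi_1(\eta)}+\frac{1+\chi_2(\eta)}{1-\chi_2(\eta)}\Big)y_{\alpha+\eta}y_{\beta-\eta}.$$
Put $\gamma=\beta-\eta$ in the first fraction and $\gamma'=\beta-\eta$ in the second. $\Box$

{\bf Remark 5.1.} This is the form of the classical limit of the elliptic algebras $Q_{N,k}$ \cite{od}. There the group of indices is $\Z/N$ and $\chi_2=\chi_1^k$.

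\subsection{Affine Lie algebras}

Let $n\geq2$ and $k\in\C$. By the enveloping algebra of $\widehat{gl}_n$ at level $k$ we mean the algebra with relations
$$[Bs^a,B's^b]=[B,B']s^{a+b}+a\delta_{a+b,0}(k\operatorname{tr}BB'+\operatorname{tr}B\operatorname{tr}B'),\qquad B,B'\in gl_n.$$
We complete it by allowing infinite sums of ordered monomials of bounded length and fixed principal degree.

Let $t\in\C^*$ not be a root of unity. Take $S=\C[[h]]$ and
$$t_1=t,\qquad p=\epsilon e^{-kh/n},\qquad m_1=e^h.$$
Define $X_i(z)=\sum_aX_{i,a}z^a$ by $G_i(z)=\delta_{i,0}+hX_i(z)$. Let $\mathcal U\subset W_n[h^{-1}]$ consist of all $\C[[h,q]]$-combinations of ordered words in the $X_{i,a}$ of bounded length and degree.

{\bf Theorem 5.1.} The space $\mathcal U$ is an algebra in which the ordered words in the $X_{i,a}$ form a basis. The quotient $\mathcal U/(h,q)$ is the enveloping algebra of $\widehat{gl}_n$ at level $k$.

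{\bf Proof.} An ordered word of length $l$ in the $X_{i,a}$ is $h^{-l}$ times the same word in the $x_{i,a}$, plus shorter ordered words. So these words are independent by Theorem 4.1.

Write a commutator of two generators of $W_n$ in the ordered basis. All coefficients are divisible by $h$. We claim that the coefficient of $x_{0,0}^2$ is divisible by $h^2$. This means that (\ref{poi}) vanishes at the point $G_i=\delta_{i,0}$ when $p=\epsilon$.

The first term of (\ref{poi}) vanishes because $(1-p)\kappa_0$ is divisible by $1-p^n$. A summand of $\Delta^0_{ij}$ survives only if $a\equiv-i\equiv j$ and $b\equiv i$. It cancels the summand $(b,a)$ of $\Delta^0_{ji}$, since $p^{a+b}=1$ and $\nu_i(a,b)=\nu_{-i}(b,a)$. This proves the claim.

After division by $h^2$, the relations therefore have coefficients in $\C[[h,q]]$ and take the form
$$[X,X']=\text{constant}+\text{linear terms}+h\cdot\text{quadratic terms}.$$
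The ordering process of Theorem 4.1, with induction on the length, shows that $\mathcal U$ is closed under multiplication. Modulo $h$ we obtain the relations of a centrally extended Lie algebra. The Jacobi identity holds because $1$ and the $X_{i,a}$ are independent in the associative algebra $\mathcal U/(h)$.

We compute the linear terms at $h=q=0$ from (\ref{poi}). We have $\nu_i(a,b)=0$ exactly when $i\ne0$, $a\leq n-i$ and $b\leq i$. Such a summand has a linear part only if $a=n-i$ or $b=i$. Put
$$J_{i,a}=t^{ia}X_{i,a}\quad(0<i<n),\qquad J_{0,a}=(1-t^{na})X_{0,a}\quad(a\ne0),$$
and $J_{0,0}=X_{0,0}$, $J_{i+n,a}=-J_{i,a}$. For $0<i,j<n$, the linear part of $\Delta^0_{ij}(t^iz,t^jw)$ is
$$\begin{cases}\delta(\epsilon^{-i}w/z)J_{i+j}(z),&i+j<n,\\
\delta(\epsilon^{-i}w/z)\big(X_0(t^nz)+X_0(w)\big),&i+j=n,\\
\delta(\epsilon^{-j}z/w)J_{i+j-n}(w),&i+j>n.\end{cases}$$
If $i=0$ or $j=0$, only the first term of (\ref{poi}) is present, and
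$$(1-p^a)\kappa_j(t_1^a,t_2^a)=\frac{t^{ja}(1-\epsilon^{-ja})}{1-t^{na}}.$$
In all cases we obtain
$$[J_{i,a},J_{j,b}]=(\epsilon^{-ja}-\epsilon^{-ib})J_{i+j,a+b}+\text{constant}.$$
Without the constants, these are the commutators of the basis $T^iZ^a$ of $gl_n[s^{\pm1}]$. Here $T$ is diagonal, $Z$ is a cyclic shift, $T^n=-1$, $Z^n=s^{-1}$ and $TZ=\epsilon ZT$.

The constants form a 2-cocycle. The algebra $sl_n[s^{\pm1}]$ is perfect, so the cocycle does not pair it with the center. Its second cohomology is spanned by the standard cocycle \cite{ga}. Hence the cocycle is determined, up to a coboundary, by its values on the commuting pairs $Z^a,Z^{-a}$.

At $q=0$ the product $f_0(w/z)G_0(z)G_0(w)$ is symmetric. Also
$$\log f_0(u)=-h^2\sum_{a>0}\frac{ak_a\,u^a}{(1-t^{na})(1-t^{-na})}+O(h^3),$$
where $k_a=k$ for $a\not\equiv0$ and $k_a=k+n$ for $a\equiv0$. Thus $[J_{0,a},J_{0,-a}]=-ak_a$. These are the values of the level $k$ cocycle on $Z^a,Z^{-a}$. $\Box$

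\subsection{The Virasoro algebra}

Put $\rho=(1-m_1)(1-m_2)/(1-p)$. The deformed Virasoro algebra of \cite{skao} has one current $L(z)$ and the relations
\begin{equation}\label{vir}
f(w/z)L(z)L(w)-f(z/w)L(w)L(z)=\rho\Big(\delta\Big(\frac w{pz}\Big)-\delta\Big(\frac z{pw}\Big)\Big),
\end{equation}
$$f(u)=\exp\sum_{r>0}\frac{(1-m_1^r)(1-m_2^r)}{r(1+p^r)}u^r.$$
Let $n=2$ and $S=K$. Let $b_r$, $r\ne0$, be Heisenberg generators commuting with $L$, normalized so that $G_0$ below has contraction $f_0(w/z)^{-1}$.

{\bf Proposition 5.2.} At $q=0$, the substitution
$$G_0(z)=\,:\!\exp\sum_rb_rz^r\!:\,,\qquad G_1(z)=L(z):\!\exp\sum_r\frac{t_1^r+t_2^r}{1+p^r}b_rz^r\!:$$
turns the relations of $W_2$ into (\ref{vir}).

{\bf Proof.} At $q=0$ the only nonzero $\Delta_{ij}$ is
$$\Delta_{11}(z,w)=\rho\,\delta\Big(\frac w{pz}\Big):\!G_0(t_1z)G_0(t_2z)\!:.$$
For $\gamma=(t_1+t_2)/(1+p)$ we have $\kappa_1=\gamma\kappa_0$ and $(1-\gamma^2)\kappa_0=1/(1+p)$. By the first identity, the relations (\ref{cur}) with $i=0$ or $j=0$ hold identically. Write $G_1=LV$. By the second identity, the left side of (\ref{cur}) for $i=j=1$ is the left side of (\ref{vir}) times $:\!V(z)V(w)\!:$. The right sides agree because $:\!V(z)V(pz)\!:\;=\;:\!G_0(t_1z)G_0(t_2z)\!:$. $\Box$

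\subsection{The commutative elliptic algebra}

Let $n=1$ and omit the colors. Multiplication by $zw$ preserves Definition 3.1, so $\tau:x_a\mapsto x_{a-2}$ is an automorphism of $W_1$. Define an associative product by $X*Y=\tau^l(X)Y$ for $Y$ of length $l$. Then
$$G(z)*G(w)=z^2G(z)G(w).$$
By Theorem 4.1, the words $x_{a_1}*\dots*x_{a_l}$ with $a_s-a_{s+1}\geq2$ form a basis for all values of the parameters. For generic parameters the product $*$ is not commutative, since $z^2/f_0(w/z)$ is not symmetric.

{\bf Theorem 5.2.} Let $t\in\C^*$ not be a root of unity, and let $t_1=t^6$, $t_2=t^{-4}$, $m_1=t^{-6}$. Then $(W_1,*)$ is the commutative algebra with relations (\ref{fo}).

{\bf Proof.} We show that $\ell_P(G(z)*G(w))$ is, at each order in $q$, a symmetric Laurent polynomial, and that it satisfies (\ref{fo}). The expression (\ref{fp}) is rational in $t$ at each order, so we may assume that $t$ is real and $t>1$.

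Keep $t_2=t^{-4}$ and $m_1=t_1^{-1}$. Let $t_1\to t^6$ through positive numbers multiplicatively independent of $t_2$. For these values the possible poles are distinct, so the conditions of Definition 3.1 hold for $F^P$. Since $\zeta(t_1)=0$, we have $c_{a,b}=0$ for $a\geq2$. Also
$$c_{1,b}=\frac{\prod_{-b<s\leq b}(1-t_1^2t_2^s)}{(t_1^2t_2)^b\prod_{-b\leq s<b,\,s\ne0}(1-t_2^s)},\qquad f_0(u)=\prod_{s\geq0}\frac{1-t_2^su/t_1}{1-t_1t_2^{s+1}u}.$$
By homogeneity it suffices to consider
$$\Psi(u)=\frac{F^P(u^{-1/2},u^{1/2})}{uf_0(u)},$$
which is our function at $z=u^{-1/2}$, $w=u^{1/2}$. Put $z_b=t_2^b/t_1$ for $b\in\Z$. The poles of $\Psi$ are simple and lie among the points $1/z_b$. Let $\psi_b=\Psi(z_b)$. Substituting the two products into (\ref{res}), we obtain
\begin{equation}\label{refl}
\psi_{-b}=(qt_1^2t_2^3)^b\psi_b,\qquad b\geq1.
\end{equation}

The symmetry of $F^P$ gives $\Psi(u)=\vartheta(u)\Psi(1/u)$, where $\vartheta(u)=u^{-2}f_0(1/u)/f_0(u)$. This function has simple zeros at the $z_b$ and simple poles at the $1/z_b$. In the limit, $z_b$ merges with $z_b^*=1/z_{-b-3}$, and $\vartheta\to1$ away from these points. Integrate over a small fixed circle around $z_b$ and $z_b^*$:
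\begin{equation}\label{cont}
\frac1{2\pi\sqrt{-1}}\oint\frac{\Psi(u)\,du}{u-z_b}=\psi_b+\eta_b\psi_{-b-3},\qquad\eta_b=\frac1{2\pi\sqrt{-1}}\oint\frac{\vartheta(u)\,du}{u-z_b}\to1.
\end{equation}
The left side has a limit by (\ref{fp}). By induction on the order in $q$, all $\psi_b$ have limits: use (\ref{refl}) for negative indices and then (\ref{cont}) for the others.

The residue of $\Psi$ at $z_b^*$ is $(z_b^*-z_b)\eta_b\psi_{-b-3}$, which tends to zero. So the limit of $\Psi$ has no poles and is invariant under $u\mapsto1/u$. It is rational in $u^{1/2}$ at each order in $q$, hence a Laurent polynomial.

Now pass to the limit and put $\phi_b=q^{b(b+3)/6}\psi_b$. Then (\ref{refl}) and (\ref{cont}) become
$$\phi_{-b}=\phi_b,\qquad q^{b(b+3)/6}\Psi(t^{4b+6})=\phi_b+\phi_{b+3}.$$
The alternating sum over $b=3k-1$ telescopes and gives
$$\sum_{k\in\Z}(-1)^kq^{\frac{k(3k+1)}2}\Psi\big(t^{2(6k+1)}\big)=0.$$

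The functionals $\ell_P$ separate the elements of $W_1$. Hence $*$ is commutative and (\ref{fo}) holds. In (\ref{fo}) the monomials $x_a*x_a$ and $x_{a+1}*x_a$ have the invertible coefficients $1+O(q)$ and $t+t^{-1}+O(q)$. So commutativity and (\ref{fo}) express every quadratic word through the basis, and therefore imply (\ref{rel}). $\Box$

\section{Conclusion and outlook}

All our results hold over power series in $q$. We have identified the relations with theta functions in the classical limit and in the commutative case, but we have not proved convergence for general parameters. We expect the structure constants to be expressible through theta functions in general. For example, for $n=1$ the coefficient of $x_{a+1}x_a$ in $x_ax_{a+1}$ agrees modulo $q^2$ with
$$m_2\frac{g(m_1/t_1)g(m_1/t_2)}{g(t_1)g(t_2)}.$$

Our deformations involve $\widehat{gl}_n$ rather than $\widehat{sl}_n$, and the deformed Virasoro algebra together with a boson. We do not know whether this boson can be removed when $q\ne0$. Other root systems, and the algebras of \cite{fo} with relations of higher degree, are not treated here.

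\end{document}
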